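\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\what}{\widehat{\omega}}
\newcommand{\werm}{\widehat{\omega}^{\operatorname{ERM}}_{b}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\title{Suboptimality of Constrained Least Squares\\ via a Single Gradient Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Va\v{s}kevi\v{c}ius and Zhivotovskiy showed that least squares over a Euclidean ball can have excess risk $\Omega(d^{3/2}/n)$ on a bounded distribution in dimension $d$, whereas a non-linear predictor always achieves $O(d/n)$. We give a short proof of their theorem, for the same distribution. We compare the estimator with one gradient step from the population minimizer and apply the Cauchy--Schwarz inequality. The only probabilistic input is three moment computations for a sum of independent vectors. The sample size requirement improves from $n\gtrsim d^3\log d$ to $n\gtrsim d^2$. With a different choice of one parameter, the same proof gives the lower bound $\Omega(d^2/n)$, which matches the classical upper bound.
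\end{abstract}

\section{Introduction}

This note concerns linear prediction with the squared loss when the data are known only to be bounded. We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\R^d\times\R$ with $\|X\|\le r$ and $|Y|\le m$ almost surely. A vector $\omega$ has \emph{risk} $R(\omega)=\E(Y-\ip{\omega}{X})^2$, and the goal is to compete with the best vector in the ball $\W_b=\{\omega\in\R^d:\|\omega\|\le b\}$. The standard method is \emph{constrained least squares}:
\begin{equation}\label{eq:erm}
\werm\in\operatorname*{arg\,min}_{\omega\in\W_b}R_n(\omega),
\qquad
R_n(\omega)=\frac1n\sum_{i=1}^n\bigl(Y_i-\ip{\omega}{X_i}\bigr)^2 .
\end{equation}

Shamir \cite{Sha} proved that, for $rb\ge 2m$ and large $n$, every estimator with values in $\W_b$ has worst-case excess risk at least of order $(dm^2+r^2b^2)/n$. He conjectured that $\werm$ attains this rate. Localized Rademacher complexities \cite{BBM} give only
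\begin{equation}\label{eq:classical}
\E R(\werm)-\inf_{\omega\in\W_b}R(\omega)\lesssim\frac{dm^2+d\,r^2b^2}{n};
\end{equation}
see \cite[Section 1]{VZ}. For $r=m=1$ and $b\sim\sqrt d$, the two rates are $d/n$ and $d^2/n$. Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{VZ} disproved the conjecture by a distribution on which the excess risk is at least of order $d^{3/2}/n$. Their distribution takes two lines to define, but its analysis requires a detailed study of the inverse of a random matrix. This suggests a question.

\begin{framed}
\noindent Can the suboptimality of constrained least squares be proved without solving the least squares problem, and without controlling the spectrum of the sample covariance matrix?
\end{framed}

We show that it can, and obtain the following.

\begin{theorem*}[An informal statement]
For the distribution constructed in \cite{VZ}, which has $r=m=1$, every constrained least squares estimator with $b\ge\sqrt d$ and $n\gtrsim d^2$ satisfies
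\[
\E R(\werm)-\inf_{\omega\in\W_b}R(\omega)\gtrsim\frac{d^{3/2}}{n}.
\]
For a variant of this distribution and $n\gtrsim d^3$, the right-hand side can be replaced by $d^2/n$. On the other hand, the non-linear predictor $\widehat f$ of Forster and Warmuth \cite{FW} satisfies
\[
\E R(\widehat f)-\inf_{\omega\in\R^d}R(\omega)\lesssim\frac{dm^2}{n}
\]
for all $d,n$ and all distributions with $|Y|\le m$.
\end{theorem*}

This contains both halves of the main theorem of \cite{VZ}. Our contribution is the proof of the lower bound. The upper bound is due to \cite{FW}, and we include its short proof so that the separation is established in full.

\subsection{Related Work}

\paragraph{The original proof.}
In \cite{VZ}, the unconstrained least squares solution is computed by the Sherman--Morrison formula. Six estimates on the random quantities in the resulting expression are then established, using the matrix Chernoff and Bernstein inequalities and a perturbation analysis of the leading eigenvector. These estimates show that the solution lies in the ball and is far from the optimum. We use none of these steps. We do take from \cite{VZ} the distribution, and the insight that the difficulty comes from large residuals at points of high leverage. That paper also remarks that its construction extends to the rates $d^{1+\alpha}/n$ for $\alpha\in[0,1/2]$. To our knowledge, the rate $d^2/n$ has not been recorded.

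\paragraph{Lower bounds for empirical risk minimization.}
The quantity $V/n$ of Section~\ref{sec:general} is the classical asymptotic excess risk of least squares in a misspecified model. Frostig, Ge, Kakade and Sidford \cite{FGKS} prove two-sided finite-sample bounds with this leading term, under problem-dependent conditions on $n$. Saumard \cite{Sau} proves such bounds for models with a localized basis, assuming consistency in the supremum norm. These results identify the leading constant. Our Proposition~\ref{prop:general} gives up that constant in exchange for a short proof and easily checked hypotheses.

Showing that a minimizer is far from the optimum by comparing values of the empirical risk is also an established idea; see Bartlett and Mendelson \cite{BM}, Chatterjee \cite{Cha} and \cite{Sau}. Those works compare suprema of random processes, while we use one explicit competitor. It is a damped version of the first-order approximation familiar from the theory of $M$-estimators, and we truncate it by a fourth moment argument of Paley--Zygmund type.

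\subsection{Summary of our Techniques and Results}

Choose coordinates in which $\E XX^\T=I_d$. Let $\omega^*$ minimize the risk, and put $g=-\frac12\nabla R_n(\omega^*)$. The proof rests on two observations.
\begin{enumerate}
\item A short step from $\omega^*$ along $g$ lowers the empirical risk by a constant multiple of $\E\|g\|^2$ on average. The estimator $\what$ lowers it at least as much.
\item By convexity, $\what$ lowers the empirical risk by at most $2\|g\|\,\|\what-\omega^*\|$.
\end{enumerate}
Together they give $\E\|\what-\omega^*\|^2\gtrsim\E\|g\|^2$, and the left-hand side is the excess risk. We never need to know whether $\what$ is unique or whether the constraint is active, since only the competitor has to be located. This is Proposition~\ref{prop:general}. Theorem~\ref{thm:main} follows from it by a computation with the population distribution.

\subsection{Notation}

The Euclidean norm is $\|\cdot\|$. We write $u\lesssim v$ if $u\le cv$ for an absolute constant $c>0$, and $u\sim v$ if $u\lesssim v\lesssim u$. The all-ones vector is $\one$, and $\one_S$ is the indicator vector of $S\subseteq\{1,\dots,d\}$. For a function $f$ we put $R(f)=\E(Y-f(X))^2$. Estimators are measurable, with ties broken arbitrarily.

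When $\Sigma=\E XX^\T$ is invertible, $R$ has a unique minimizer $\omega^*$ over $\R^d$. The residual $\xi=Y-\ip{\omega^*}{X}$ satisfies $\E\xi X=0$, and hence
\begin{equation}\label{eq:excess}
R(\omega)-R(\omega^*)=(\omega-\omega^*)^\T\Sigma(\omega-\omega^*).
\end{equation}

\section{A General Lower Bound}\label{sec:general}

Define the population leverage and its correlation with the squared residual by
\[
h=X^\T\Sigma^{-1}X,\qquad V=\E\,\xi^2h .
\]
The next result is proved in Section~\ref{sec:proof-general}.

\begin{Proposition}\label{prop:general}
Let $(X,Y)$ be bounded, with $\Sigma$ invertible and $V>0$, and let $\W\subset\R^d$ be compact. Assume that
\begin{itemize}
\item[(a)] $h\le n$ and $\xi^2h\le nV$ almost surely;
\item[(b)] $\W$ contains every $\omega$ with $R(\omega)-R(\omega^*)\le V/n$.
\end{itemize}
Then any minimizer $\what$ of $R_n$ over $\W$ satisfies
\[
\E R(\what)-R(\omega^*)\ge\frac{V}{64\,n}.
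\]
\end{Proposition}

Condition (a) limits the influence of a single observation. Condition (b) says that the constraint leaves room for an error of the claimed size.

\section{Main Results}\label{sec:main}

For an integer $s$ with $2\le s\le d/2$, let $S$ be a uniformly random subset of $\{1,\dots,d\}$ of size $s$. Define the distribution $P_s$ by
\begin{equation}\label{eq:dist}
(X,Y)=
\begin{cases}
(d^{-1}\one,\;1)&\text{with probability }1-1/s\quad\text{(a \emph{dense} point)},\\
(s^{-1/2}\one_S,\;0)&\text{with probability }1/s\quad\text{(a \emph{sparse} point)}.
\end{cases}
\end{equation}
It satisfies $\|X\|\le1$ and $|Y|\le1$. The distribution of \cite{VZ}, where $\sqrt d$ is assumed to be an integer, is $P_{\sqrt d}$.

\begin{Theorem}\label{thm:main}
Let $(X,Y)$ have distribution $P_s$, where $2\le s\le d/2$. Assume that either
\[
\text{(i)}\ \ b\ge\sqrt d\ \text{ and }\ n\ge16s^2d,
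\qquad\text{or}\qquad
\text{(ii)}\ \ b\ge\sqrt d/2\ \text{ and }\ n\ge64s^4d .
\]
Then every constrained least squares estimator \eqref{eq:erm} satisfies
\[
\E R(\werm)-\inf_{\omega\in\W_b}R(\omega)\ge\frac{sd}{1152\,n}.
\]
\end{Theorem}

The proof is in Section~\ref{sec:proof-main}. Two choices of $s$ are of particular interest.

\paragraph{The choice $s=\sqrt d$.}
The lower bound is $d^{3/2}/(1152n)$. It holds for $b\ge\sqrt d$ once $n\ge16d^2$, and for $b\ge\sqrt d/2$ once $n\ge 64d^3$. Theorem 3.1 of \cite{VZ} assumes that $d$ is large, $n\gtrsim d^3\log d$ and $b\sim\sqrt d$. There the last condition stands for $b\ge c\sqrt d$ with a sufficiently large absolute constant $c$, and the proof requires $c\ge1/2$. That theorem is therefore a special case of ours. If $d\ge6$ is not a square, one can take $s=\lceil\sqrt d\,\rceil$.

The requirement $n\gtrsim d^2$ has the right order. For $r=m=1$ and $b=\sqrt d$, the excess risk is always $O(\sqrt{d/n}+d\log d/n)$ by \cite[Theorem 2.1 and Section 2.4]{VZ}. This is $o(d^{3/2}/n)$ when $d\to\infty$ and $n=o(d^2)$.

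\paragraph{The choice $s=\lfloor d/2\rfloor$.}
For $d\ge4$, $b=\sqrt d$ and $n\ge4d^3$, the lower bound is of order $d^2/n$. Thus \eqref{eq:classical} is sharp in this regime, and constrained least squares misses the conjectured rate by a factor of order $d$.

\subsection{The Non-Linear Upper Bound}

For $x\in\R^d$, let $G_x=xx^\T+\sum_{i=1}^nX_iX_i^\T$, and let $\dagger$ denote the Moore--Penrose inverse. The predictor of Forster and Warmuth is
\begin{equation}\label{eq:fw}
\widehat f(x)=\bigl(1-x^\T G_x^\dagger x\bigr)\,x^\T G_x^\dagger\sum_{i=1}^nY_iX_i .
\end{equation}

\begin{Theorem}[Forster and Warmuth \cite{FW}]\label{thm:fw}
For all $d,n\ge1$ and every distribution with $|Y|\le m$ almost surely,
\[
\E R(\widehat f)-\inf_{\omega\in\R^d}R(\omega)\le\frac{2dm^2}{n+1}.
\]
\end{Theorem}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:general}}\label{sec:proof-general}

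Replacing $X$ by $\Sigma^{-1/2}X$ and $\W$ by $\Sigma^{1/2}\W$, we may assume that $\Sigma=I_d$. Then $h=\|X\|^2$, and by \eqref{eq:excess} the excess risk of $\what$ is $\|\Delta\|^2$, where $\Delta=\what-\omega^*$. Put
\[
Z_i=\xi_iX_i,\qquad g=\frac1n\sum_{i=1}^nZ_i,\qquad \varepsilon=\frac Vn .
\]
The vectors $Z_i$ are independent and centered, with $\E\|Z_i\|^2=V$ and $\|Z_i\|^2\le nV$.

\paragraph{Three moments.}
Expand $g$ in each expectation below. A term vanishes whenever it contains a factor $Z_i$ that is independent of all its other factors. Using (a), we obtain
\begin{align*}
\E\|g\|^2&=\varepsilon,\\
\E\|g\|^4&\le n^{-4}\bigl(n\,\E\|Z_1\|^4+3n^2V^2\bigr)\le4\varepsilon^2,\\
\E\ip{X_1}{g}^2&=n^{-2}\bigl(\E\,\xi^2h^2+(n-1)V\bigr)\le2\varepsilon .
\end{align*}
In the second line, $3n(n-1)$ terms $\E\ip{Z_i}{Z_j}\ip{Z_k}{Z_l}$ have indices forming two distinct pairs, and each is at most $V^2$ by the Cauchy--Schwarz inequality. In the third, $\E\ip{X_1}{Z_i}^2=\E\|Z_i\|^2=V$ for $i\ne1$, because $\Sigma=I_d$.

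\paragraph{One gradient step.}
For every $v\in\R^d$,
\[
R_n(\omega^*)-R_n(\omega^*+v)=2\ip{g}{v}-\frac1n\sum_{i=1}^n\ip{X_i}{v}^2 .
\]
Take $v=g/4$ if $\|g\|^2\le16\varepsilon$, and $v=0$ otherwise. In both cases
\[
\|v\|^2\le\varepsilon,\qquad
\ip{g}{v}\ge\frac{\|g\|^2}{4}\Bigl(1-\frac{\|g\|^2}{16\varepsilon}\Bigr),\qquad
\ip{X_i}{v}^2\le\frac{\ip{X_i}{g}^2}{16}.
\]
By (b), the point $\omega^*+v$ belongs to $\W$, so $R_n(\what)\le R_n(\omega^*+v)$. Therefore
\begin{align*}
2\ip{g}{\Delta}\ge R_n(\omega^*)-R_n(\what)
&\ge R_n(\omega^*)-R_n(\omega^*+v)\\
&\ge\frac{\|g\|^2}{2}-\frac{\|g\|^4}{32\varepsilon}-\frac1{16n}\sum_{i=1}^n\ip{X_i}{g}^2 .
\end{align*}
Taking expectations and applying the Cauchy--Schwarz inequality on the left gives
\[
2\sqrt{\varepsilon\,\E\|\Delta\|^2}\ge\frac\varepsilon2-\frac\varepsilon8-\frac\varepsilon8=\frac\varepsilon4 .
\]
Hence $\E\|\Delta\|^2\ge\varepsilon/64$. \qed

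\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We estimate $V$ and then check the hypotheses of Proposition~\ref{prop:general} for $\W=\W_b$.

\paragraph{The covariance and the optimum.}
The distribution $P_s$ is invariant under permutations of the coordinates. Hence $\Sigma=\beta I_d+\alpha\one\one^\T$ with $\alpha=\Sigma_{12}\ge0$ and $\beta=\Sigma_{11}-\Sigma_{12}$. The dense point contributes equally to $\Sigma_{11}$ and $\Sigma_{12}$, so
\[
\beta=\frac{\Pr(1\in S,\ 2\notin S)}{s^2}=\frac{d-s}{sd(d-1)}\in\Bigl[\frac1{2sd},\frac1{sd}\Bigr].
\]
In particular $\Sigma\succeq I_d/(2sd)$. The minimizer $\omega^*$ is thus unique, and by symmetry $\omega^*=a\one$ for some $a$. Minimizing $R(a\one)=(1-1/s)(1-a)^2+a^2$ gives
\[
a=\frac{s-1}{2s-1}\in\Bigl[\frac13,\ \frac12-\frac1{4s}\Bigr].
\]

\paragraph{The size of $V$.}
We always have $h\le2sd\|X\|^2\le2sd$, and $\E\xi^2\le R(0)\le1$. At a sparse point, $\xi^2=a^2s\ge s/9$. Moreover, $\Sigma$ acts as $\beta I_d$ on $\one^\perp$, and the projection of a sparse point onto $\one^\perp$ has squared norm $1-s/d\ge1/2$. So $h\ge1/(2\beta)\ge sd/2$ at such a point. Since sparse points have probability $1/s$,
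\[
\frac{sd}{18}\le V\le2sd .
\]

\paragraph{The hypotheses.}
Under either (i) or (ii) we have $n\ge16s^2d$. Also $\xi^2\le s$, and $V\ge4/9$ because $sd\ge8$. Hence $h\le2sd\le n$ and $\xi^2h\le2s^2d\le nV$, which is (a).

For (b), suppose that $R(\omega)-R(\omega^*)\le V/n$. By \eqref{eq:excess}, $\|\omega-\omega^*\|^2\le2sd\,V/n\le4s^2d^2/n$, and so
\[
\|\omega\|\le\Bigl(\frac12-\frac1{4s}\Bigr)\sqrt d+\frac{2sd}{\sqrt n}.
\]
The last term is at most $\sqrt d/2$ under (i), and at most $\sqrt d/(4s)$ under (ii). In both cases $\|\omega\|\le b$, which is (b). In particular $\omega^*\in\W_b$, and Proposition~\ref{prop:general} bounds the excess risk below by $V/(64n)\ge sd/(1152n)$. \qed

\subsection{Proof of Theorem~\ref{thm:fw}}

This is the leave-one-out argument of \cite{FW}, also reproduced in \cite[Appendix E]{VZ}. Draw $n+1$ observations, and let $\mathbf X$ be their design matrix and $y$ their response vector. Let $H=\mathbf X(\mathbf X^\T\mathbf X)^\dagger\mathbf X^\T$ be the orthogonal projection onto the column space of $\mathbf X$. Put
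\[
q_i=1-H_{ii}\in[0,1],\qquad p_i=\sum_{j\ne i}H_{ij}Y_j .
\]
When trained on all observations except the $i$-th, the predictor \eqref{eq:fw} takes the value $q_ip_i$ at $X_i$. The $i$-th coordinate of $Hy-y$ is $p_i-q_iY_i$. Now
\[
(q_ip_i-Y_i)^2-(p_i-q_iY_i)^2=(1-q_i^2)(Y_i^2-p_i^2)\le2m^2H_{ii}.
\]
Summing over $i$ and using $\operatorname{Tr}H\le d$, we get, for every fixed $\omega\in\R^d$,
\[
\sum_{i=1}^{n+1}(q_ip_i-Y_i)^2\le\|Hy-y\|^2+2dm^2\le\|\mathbf X\omega-y\|^2+2dm^2 .
\]
Each term on the left has expectation $\E R(\widehat f)$, and $\E\|\mathbf X\omega-y\|^2=(n+1)R(\omega)$. Divide by $n+1$ and take the infimum over $\omega$. \qed

\begin{thebibliography}{9}

\bibitem{BBM}
P.~L. Bartlett, O.~Bousquet and S.~Mendelson.
Local Rademacher complexities.
\emph{Annals of Statistics}, 33(4):1497--1537, 2005.

\bibitem{BM}
P.~L. Bartlett and S.~Mendelson.
Empirical minimization.
\emph{Probability Theory and Related Fields}, 135(3):311--334, 2006.

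\bibitem{Cha}
S.~Chatterjee.
A new perspective on least squares under convex constraint.
\emph{Annals of Statistics}, 42(6):2340--2381, 2014.

\bibitem{FW}
J.~Forster and M.~K. Warmuth.
Relative expected instantaneous loss bounds.
\emph{Journal of Computer and System Sciences}, 64(1):76--102, 2002.

\bibitem{FGKS}
R.~Frostig, R.~Ge, S.~M. Kakade and A.~Sidford.
Competing with the empirical risk minimizer in a single pass.
In \emph{Conference on Learning Theory}, 2015. arXiv:1412.6606.

\bibitem{Sau}
A.~Saumard.
Optimal upper and lower bounds for the true and empirical excess risks in heteroscedastic least-squares regression.
\emph{Electronic Journal of Statistics}, 6:579--655, 2012. arXiv:1304.6691.

\bibitem{Sha}
O.~Shamir.
The sample complexity of learning linear predictors with the squared loss.
\emph{Journal of Machine Learning Research}, 16:3475--3486, 2015.

\bibitem{VZ}
T.~Va\v{s}kevi\v{c}ius and N.~Zhivotovskiy.
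Suboptimality of constrained least squares and improvements via non-linear predictors.
\emph{Bernoulli}, 29(1), 2023. Numbering refers to the preprint arXiv:2009.09304.

\end{thebibliography}

\end{document}
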